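# Global bifurcation of rotating waves from general radial vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a bounded, compactly supported radial vortex of one sign for the planar Euler equations. The profile is only assumed to be Hölder continuous at the centre. We determine exactly which symmetries $m\ge2$ bifurcate without a critical layer, and characterize the profiles for which all of them do. Each branch consists of rearrangements of the radial vortex. It continues globally, and the minimal angular speed of the fluid in the rotating frame tends to zero along it. For the monotone profiles of García, Hmidi and Mateu, this replaces "$m$ large" by "all $m\ge2$" in the abundance case, and gives the optimal range in terms of the amplitude in the scarcity case.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and let $\mathbb D$ be the unit disc. For a bounded, compactly supported vorticity $\omega$ and $\Omega\in\mathbb R$, put
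$$\psi(x)=\frac1{2\pi}\int\log\frac{|x-y|}{|y|}\,\omega(y)\,dy,\qquad \Psi=\psi-\tfrac12\Omega|x|^2 .$$
Then $\omega(e^{-i\Omega t}x)$ solves the Euler equations if and only if
$$\int\omega\,\nabla^\perp\Psi\cdot\nabla g\,dx=0\qquad\text{for all }g\in C^1_c. \tag{1}$$
We look for nonradial solutions that bifurcate from $\omega_0=f(|x|)\mathbf 1_{\mathbb D}$.

### 1.1. Known results

For $f\equiv1$, local branches exist for all $m\ge 2$, by Burbea [Bu] and Hmidi–Mateu–Verdera [HMV]. Hassainia, Masmoudi and Wheeler [HMW] continued them globally. Smooth rotating solutions close to patches were constructed by Castro–Córdoba–Gómez-Serrano [CCG] and Radu–Stevenson [RS].

García, Hmidi and Soler [GHS] studied $f=r^2+B$. They found local branches for large $m$ if $B<-1$. If $B>1$, they found branches for $m\le\max(B+\frac18,\,2B-\frac92)$ and excluded $m\ge 2B+2$. They left the sign-changing range $-1<B<-\frac12$ open for $m\ge2$.

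To my knowledge, the best result for general profiles is still that of García, Hmidi and Mateu [GHM]; see [G] for a recent survey. They assume
$$f(r)=\tilde f(r^2),\qquad \tilde f\in C^{2,\beta}([0,1]),\qquad \tilde f'>0\ \text{ on }[0,1]. \tag{H}$$
They obtain local $m$-fold branches in two cases:

- *Scarcity.* If $f>0$, for $3\le m\le m_1$, with some $m_1\ge\frac1{10(A-1)}$, where $A=f(1)/f(0)$.
- *Abundance.* If $f<0$, for all sufficiently large $m$.

### 1.2. Setting

Throughout, $f:[0,1]\to\mathbb R$ is a Borel function whose essential support contains $1$, and for some $\gamma\in(0,1)$,
$$\|f\|_*:=|f(0)|+\sup_{0<r\le1}r^{-\gamma}|f(r)-f(0)|<\infty .$$
The angular velocity of the radial flow is the continuous function $U(r)=\int_0^1tf(rt)\,dt$. Put
$$\kappa=U(1),\qquad U_-=\min_{[0,1]}U,\qquad U_+=\max_{[0,1]}U,\qquad W=U-\Omega .$$
As in [GHM], we work with $\Omega\notin[U_-,U_+]$, so there is no critical layer in the vortex.

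For $n\ge2$, let $\xi_n$ be the solution of the classical Rayleigh equation
$$(r^3W^2\xi')'=(n^2-1)\,rW^2\xi \tag{2}$$
with $\xi_n\sim r^{n-1}$ at $0$ (Lemma 3.1). Define
$$\mathcal D_n(\Omega)=\frac{\xi_n'(1)}{\xi_n(1)}+n+1-\frac{2\kappa}{\kappa-\Omega}.$$

Let $\Sigma=[0,1]\times\mathbb R/2\pi\mathbb Z$, with coordinates $(s,\theta)$. A dot denotes $s\partial_s$ or $r\partial_r$, and $\langle\cdot\rangle$ is the mean in $\theta$. Note that $\dot U=f-2U$.

Fix $m\ge2$. Let $\mathcal X$ be the space of real functions $v$ that are $C^1$ for $s>0$ and satisfy:

- $v,\dot v,v_\theta$ extend continuously to $\Sigma$;
- $v$ is even and $2\pi/m$-periodic in $\theta$, and $\langle v\rangle\equiv0$.

It is a Banach space with norm $\|v\|_\infty+\|\dot v\|_\infty+\|v_\theta\|_\infty$. Put
$$h=1+v,\qquad J=h+\tfrac12\dot h,\qquad \mathcal U=\{v\in\mathcal X:\min J>0\}.$$
For $v\in\mathcal U$ we have $h=2\int_0^1J(ts,\theta)\,t\,dt>0$. The map
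$$X(se^{i\theta})=s\sqrt{h(s,\theta)}\,e^{i\theta}$$
is then bi-Lipschitz from $\mathbb D$ onto a star-shaped domain $D$, with Jacobian $J$. Define
$$\omega_v=f(|X^{-1}|)\,\mathbf 1_D .$$
Since $\langle J\rangle=1$, the vorticity $\omega_v$ is a rearrangement of $\omega_0$.

We call $(\Omega,v)\in\mathbb R\times\mathcal U$ an **$m$-fold wave** if, for $\omega=\omega_v$, the function $\Psi\circ X=P(s)$ does not depend on $\theta$. Every wave satisfies (1), because the integral there equals $\iint f(s)P'(s)\,\partial_\theta(g\circ X)\,ds\,d\theta=0$.

### 1.3. New results

We state the results for $f\ge0$. The case $f\le0$ follows from the symmetry $(\omega,\Omega)\mapsto(-\omega,-\Omega)$.

**Theorem 1.** *Let $f\ge0$. There is $m_*\in\{1,2,\dots,\infty\}$ such that, for $n\ge2$, the function $\mathcal D_n$ has a zero if and only if $n\le m_*$. The zero $\Omega_n$ is unique, and $0<\Omega_2<\Omega_3<\dots<U_-$. Moreover:*

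*(i) $m_*=\infty$ if and only if $U_-=\kappa$ and $\displaystyle\int_0^1\frac{f(r)}{(1-r)^2}\,dr=\infty$.*

*(ii) Suppose $U_-<\kappa$. Then $2\le n\le m_*$ implies $n<\dfrac{\|f\|_\infty}{2(\kappa-U_-)}$. If $f$ is nondecreasing, then $n<\dfrac{\kappa}{\kappa-U_-}$ implies $n\le m_*$.*

**Theorem 2.** *Let $f\ge0$ and $m\ge2$.*

*(a) If $m\le m_*$, there is a continuous curve of $m$-fold waves $(\Omega(\tau),v(\tau))$, $0\le\tau<\infty$, starting at $(\Omega_m,0)$. For every $\tau>0$,*
$$0<\Omega(\tau)<U_-,\qquad h_\theta<0\ \text{ on }(0,1]\times(0,\pi/m),\qquad \inf_{D\setminus\{0\}}\frac{\Psi_r}{r}>0 .$$
*In particular, these waves are nonradial. Furthermore,*
$$\inf_{D\setminus\{0\}}\frac{\Psi_r}{r}\longrightarrow0\qquad\text{as }\tau\to\infty .$$

*(b) Suppose $\Omega_*\notin[U_-,U_+]$ is not one of the $\Omega_n$ with $m\mid n$. Then every $m$-fold wave near $(\Omega_*,0)$ has $v=0$. This remains true if $f$ is also allowed to vary slightly in $\|\cdot\|_*$.*

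*(c) If $f(r)=\tilde f(r^2)$ with $\tilde f\in C^2([0,1])$, the waves in (a) have $\partial D\in C^{2,\alpha}$ and $\omega\in C^{1,\alpha}(\overline D)$ for all $\alpha<1$. If the extension of $\tilde f$ by zero is in $C^\infty([0,\infty))$, then $\omega\in C_c^\infty(\mathbb R^2)$.*

**Corollary 3.** *Assume (H). The conclusion of [GHM, Theorem 1.1] holds, and the branches are global as in Theorem 2(a),*

- *for every $m\ge2$, if $f<0$;*
- *for every $m$ with $2\le m\le 1+\dfrac1{A-1}$, if $f>0$.*

*The second range is optimal. For each $A>1$ and each integer $m>1+\frac1{A-1}$, some positive profile satisfying (H) has amplitude $A$ and $m_*<m$.*

There is also a local result without any sign condition.

**Proposition 4.** *Let $f$ have arbitrary sign. If $\mathcal D_m$ changes sign at $\Omega_*\notin[U_-,U_+]$, then $(\Omega_*,0)$ is a limit of nonradial $m$-fold waves.*

For $f=r^2+B$, Theorems 1 and 2 give global branches for all $m\ge2$ if $B\le-1$, and for all $2\le m<2B+1$ if $B>0$. Proposition 4 gives bifurcation in part of the range left open in [GHS]; see Section 5.

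We do not treat $\Omega\in[U_-,U_+]$, and we do not identify a limiting solution as $\tau\to\infty$.

**Sources of ideas.** Level curves are used as unknowns in [CCG]. The cancellation at the origin due to symmetry is in the spirit of Elgindi–Jeong [EJ]. Combining analytic bifurcation theory with a nodal property follows [CSV, HMW]. The use of the isoperimetric inequality in Section 8 is in the spirit of [L, GPSY].

## 2. An analytic Fredholm equation

Sections 2 and 3 do not use the sign of $f$. Define on $\Sigma$
$$a=\frac{\Psi_r}{r}\circ X,\qquad b=\frac{\Psi_\theta}{r^2}\circ X .$$

**Lemma 2.1.** *For some $\nu>0$, the map $(\Omega,v)\mapsto(a,b)$ is real-analytic from $\mathbb R\times\mathcal U$ to $C^\nu(\Sigma)^2$. It is also jointly analytic in $(f,\Omega,v)$, with the norm $\|\cdot\|_*$ on $f$.*

*Proof.* Since $\psi_{x_1}-i\psi_{x_2}=\frac1{2\pi}\int\frac{\omega(y)}{x-y}dy$, we have
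$$a-ib=\frac{f(0)}2-\Omega+e^{2i\theta}\,\mathcal K\circ X,\qquad 
\mathcal K(x)=\frac1x\Big(\frac1{2\pi}\int\frac{\omega(y)}{x-y}\,dy-\frac{f(0)}2\bar x\Big). \tag{3}$$
For $|z|\ge\frac13$ we use the formula
$$\mathcal K(X(z))=\frac1{2\pi X(z)}\int_{\mathbb D}\frac{fJ\,dy}{X(z)-X(y)}-\frac{f(0)\bar z}{2z}.$$

For $|z|\le\frac23$, split $\omega=(\omega-f(0))\mathbf 1_D+f(0)\mathbf 1_D$ and use
$$\frac1\pi\int_D\frac{dy}{x-y}-\bar x=\frac1{2\pi i}\oint_{\partial D}\frac{\bar w\,dw}{x-w},\qquad 
\frac1{x(x-y)}=\frac1{y(x-y)}-\frac1{xy}.$$
The first identity is the Cauchy–Pompeiu formula. The terms coming from $1/(xy)$ integrate to zero by $m$-fold symmetry. Hence
$$\mathcal K(X(z))=\frac1{2\pi}\int_{\mathbb D}\frac{(f-f(0))J}{X(y)}\,\frac{dy}{X(z)-X(y)}+\frac{f(0)}{4\pi i}\oint_{|y|=1}\frac{\bar y}{y}\,\frac{dX(y)}{X(z)-X(y)} .$$

The contour integral is nonsingular. The densities $fJ$ and $(f-f(0))J/X$ lie in $L^p$ for $2<p<2/(1-\gamma)$. Since $X$ is bi-Lipschitz,
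$$\Big|\frac1{X(z)-X(y)}-\frac1{X(z')-X(y)}\Big|\le\frac{C|z-z'|}{|z-y|\,|z'-y|}. \tag{4}$$
The right side has $L^{p'}(dy)$ norm at most $C|z-z'|^{\nu}$, where $\nu=1-2/p$. So both formulas are bounded in $C^\nu$ by $C\|f\|_*$ on their respective regions.

These bounds are uniform for $v$ in a small complex ball around a point of $\mathcal U$, because $v\mapsto z\sqrt{1+v}$ is holomorphic into the Lipschitz functions. For fixed $z$, both formulas are holomorphic in $v$ and linear in $f$. A locally bounded, pointwise holomorphic map into $C^\nu$ is holomorphic, by Cauchy's estimates. A partition of unity completes the proof. ∎

Put $\varphi=s^{-2}\,\Psi\circ X$. The chain rule gives
$$\dot\varphi+2\varphi=aJ,\qquad \varphi_\theta=\tfrac12ah_\theta+bh,\qquad \varphi=\int_0^1(aJ)(ts,\theta)\,t\,dt. \tag{5}$$
Let $\Pi g=g-\langle g\rangle$. By (5) and Lemma 2.1,
$$\mathcal F(\Omega,v)=\Pi\varphi$$
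is an analytic map from $\mathbb R\times\mathcal U$ to $\mathcal X$. Its zeros are exactly the $m$-fold waves. Also
$$\mathcal F(\Omega,0)=0,\qquad \mathcal F(\Omega,v)=\mathcal F(0,v)-\tfrac12\Omega v. \tag{6}$$

**Lemma 2.2.** *If $a$ does not vanish on $\Sigma$, then $\mathcal F_v(\Omega,v)$ is Fredholm of index zero.*

*Proof.* Let $w\in\mathcal X$ and $y=\mathcal F_vw$. Let $\delta a,\delta b$ be the derivatives of $a,b$ in the direction $w$. By Lemma 2.1, the map $w\mapsto(\delta a,\delta b)$ is compact into $C(\Sigma)^2$. With $q=\dot w+2w$, differentiating (5) gives
$$\dot y+2y=\Pi\big(\tfrac12aq+J\delta a\big),\qquad y_\theta=\tfrac12aw_\theta+bw+\tfrac12h_\theta\,\delta a+h\,\delta b .$$

Since $\langle q\rangle=0$, the function $aq$ vanishes somewhere on each circle $s=\text{const}$. Hence $\|aq\|_\infty\le2\|\Pi(aq)\|_\infty$. Also $w=\int_0^1q(ts,\theta)\,t\,dt$. So the first identity controls $w$ and $\dot w$, and the second then controls $w_\theta$:
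$$\|w\|_{\mathcal X}\le C\big(\|y\|_{\mathcal X}+\|\delta a\|_\infty+\|\delta b\|_\infty\big).$$
Thus $\mathcal F_v$ has closed range and finite-dimensional kernel.

Now send $\Omega$ to $-\infty$ if $a>0$, and to $+\infty$ if $a<0$. Then $a$ keeps its sign, so the operators remain semi-Fredholm and their index is constant. By (6), they are eventually invertible. ∎

## 3. The linearized problem

In this section $\Omega\notin[U_-,U_+]$ and $n\ge2$.

**Lemma 3.1.** *The solution $\xi_n$ exists and spans the solutions of (2) that are bounded at $0$. Both $\xi_n$ and $\xi_n'$ are positive on $(0,1]$. The function $\mathcal D_n$ is analytic in $\Omega$ and continuous in $f$, and $\mathcal D_{n+1}>\mathcal D_n$.*

*Proof.* With $\xi=r^{n-1}k$, we solve (2) through the Volterra equation
$$k(r)=1-\frac1n\int_0^r\Big(1-\frac{t^{2n}}{r^{2n}}\Big)\frac{U'(t)}{W(t)}\big(\dot k+(n-1)k\big)(t)\,dt .$$
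Since $U'=(f-2U)/r\in L^1(0,1)$, iteration gives a unique solution with $k,\dot k\in C[0,1]$. It has $k(0)=1$ and $\dot k(0)=0$, and it depends analytically on $U'/W\in L^1$. Reduction of order gives a second solution of (2), of size $r^{-n-1}$ at $0$.

Near $0$ we have $\xi_n,\xi_n'>0$. This persists, because $r^3W^2\xi_n'$ increases as long as $\xi_n>0$.

The function $p_n=\dot\xi_n/\xi_n>0$ satisfies
$$\dot p_n=n^2-(p_n+1)^2-2p_n\dot U/W,\qquad p_n(0)=n-1. \tag{7}$$
The difference $u=p_{n+1}-p_n$ starts at $1$ and solves $\dot u=2n+1-cu$ with $c$ bounded. So it stays positive, and $\mathcal D_{n+1}>\mathcal D_n$. ∎

Let $\mathcal Z=\{r^2w(r):w,\dot w\in C[0,1]\}$, and extend $f$ by zero for $r>1$. For $\zeta\in\mathcal Z$ and $r>0$, define
$$Y_-=r^{-n}\int_0^rf\,(t^n\zeta)'\,dt,\qquad Y_+=r^n\int_r^\infty f\,(t^{-n}\zeta)'\,dt,\qquad T_n\zeta=\frac{Y_-+Y_+}{2n}.$$
The functions $\phi=T_n\zeta$ and $\eta=\frac12(Y_+-Y_-)$ tend to $0$ at $r=0$. They satisfy
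$$\dot\phi=\eta+f\zeta,\qquad \dot\eta=n^2\phi-f\dot\zeta,\qquad (\eta+n\phi)(1)=0. \tag{8}$$

**Lemma 3.2.** *Let $m\mid n$, $w=w_n(s)\cos n\theta\in\mathcal X$ and $\zeta=\frac12s^2w_n$. Then*
$$s^2\,\mathcal F_v(\Omega,0)w=(W\zeta-T_n\zeta)\cos n\theta .$$

*Proof.* Write $R=s\sqrt h$, so that the variation of $R^2/2$ is $\zeta\cos n\theta$. Moving the point at which $\Psi$ is evaluated contributes $sW\,\delta R=W\zeta\cos n\theta$.

For smooth $g$ we have $\int\omega_vg=\iint f(s)\,g(Re^{i\theta})\,\partial_s(R^2/2)\,ds\,d\theta$. Its variation at $v=0$ is $\iint f\,\partial_s(g\zeta)\cos n\theta\,ds\,d\theta$. Moreover,
$$\frac1{2\pi}\int_0^{2\pi}\log|re^{i\theta}-se^{i\vartheta}|\cos n\vartheta\,d\vartheta=-\frac1{2n}\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^n\cos n\theta .$$
So the variation of $\psi$, as a distribution, is $-T_n\zeta\,\cos n\theta$ up to a constant. The constant is removed by $\Pi$. ∎

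Fejér means converge in $\mathcal X$, so $\mathcal F_v(\Omega,0)$ acts mode by mode. Put
$$\zeta_n=r\xi_n\in\mathcal Z,\qquad [\zeta,\tilde\zeta]=\int_0^1f\,(\zeta\tilde\zeta)'\,dr .$$

**Lemma 3.3.** *For $\zeta,\tilde\zeta\in\mathcal Z$,*
$$[(W-T_n)\zeta,\tilde\zeta]=[\zeta,(W-T_n)\tilde\zeta]. \tag{9}$$
*On $(0,1]$,*
$$(W-T_n)\zeta_n=\frac{W(1)\zeta_n(1)}{2n}\,\mathcal D_n(\Omega)\,r^n. \tag{10}$$
*The kernel of $W-T_n$ in $\mathcal Z$ is $\mathbb R\zeta_n$ if $\mathcal D_n(\Omega)=0$, and is trivial otherwise.*

*Proof.* By (8), $(\phi\tilde\eta-\tilde\phi\eta)'=f\,(\zeta\tilde\phi-\tilde\zeta\phi)'$. The function $\phi\tilde\eta-\tilde\phi\eta$ vanishes at $0$ and at $1$, so $T_n$ is symmetric. Multiplication by $W$ is clearly symmetric. This proves (9).

Consider the pair $(W\zeta,\ W\dot\zeta-2U\zeta)$ in place of $(\phi,\eta)$. It always satisfies the first equation in (8). It satisfies the second if and only if
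$$W(\ddot\zeta-n^2\zeta)+2\dot U(\dot\zeta-\zeta)=0,$$
which is (2) for $\xi=\zeta/r$. Hence every element of the kernel is a multiple of $\zeta_n$.

For $\zeta=\zeta_n$, the difference between this pair and $(\phi,\eta)$ is a bounded solution of the homogeneous system. It therefore equals $c\,(r^n,nr^n)$. The boundary condition in (8) gives $2nc=W(1)\zeta_n(1)\mathcal D_n(\Omega)$. This proves (10) and the last assertion. ∎

## 4. Proof of Theorem 1

Now $f\ge0$, so $\kappa>0$. The following observation replaces monotonicity of the profile:
$$[\zeta,\tilde\zeta]>0\qquad\text{whenever }\zeta,\ \zeta',\ \tilde\zeta,\ \tilde\zeta'>0\text{ on }(0,1]. \tag{11}$$

**Structure of the zeros.** Suppose $\mathcal D_n$ had two distinct zeros. By (9), the two corresponding functions $\zeta_n$ would be orthogonal for $[\cdot,\cdot]$. This contradicts (11), so there is at most one zero.

Since $p_n(1)>0$, we have $\mathcal D_n>0$ when $\Omega\le0$ or $\Omega>U_+$. So any zero lies in $(0,U_-)$. If $\mathcal D_{n+1}(\Omega_{n+1})=0$, then $\mathcal D_n(\Omega_{n+1})<0<\mathcal D_n(0)$, and $\mathcal D_n$ vanishes in $(0,\Omega_{n+1})$. This gives $m_*$ and the ordering.

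**Proof of (ii).** At a zero, evaluating $W\zeta_n=T_n\zeta_n$ at $r=1$ gives
$$2n(\kappa-\Omega_n)\zeta_n(1)=\int_0^1f\,(r^n\zeta_n)'\,dr\le\|f\|_\infty\,\zeta_n(1).$$
Since $\Omega_n<U_-$, the first claim follows.

Suppose $f$ is nondecreasing and $2\le n<\kappa/(\kappa-U_-)$. Take $\Omega=\kappa(1-1/n)$, which is less than $U_-$. Since $\dot U\ge0$, equation (7) shows that $p_n$ decreases wherever $p_n>n-1$. Hence $p_n\le n-1$, and
$$\mathcal D_n(\Omega)\le2n-\frac{2\kappa}{\kappa-\Omega}=0<\mathcal D_n(0).$$
So $n\le m_*$.

**Proof of (i).** By (ii) we may assume $U_-=\kappa$. Write $\Omega=\kappa-\delta$ with $\delta>0$, and $I=\int_0^1f\,(1-r)^{-2}dr$. The function $d=p_n+n+1-2U/W$ satisfies $d(1)=\mathcal D_n(\Omega)$. From (7) and $\dot U=f-2U$ we get
$$\dot d=n^2-(d-n)^2-\frac{2f}{W}\Big(d-n+\frac UW\Big). \tag{12}$$

*Suppose $I<\infty$.* Then $\int_r^1f\le I(1-r)^2$. So on some interval $[r_1,1]$ with $0<r_1<1$,
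$$W\ge U-\kappa=r^{-2}\Big(\kappa(1-r^2)-\int_r^1tf\,dt\Big)\ge\kappa(1-r).$$
Hence there is a constant $C$, independent of $n$ and $\delta$, such that
$$d(r_1)\ge n-C,\qquad \int_{r_1}^1\frac{2fU}{W^2}\,\frac{dr}r\le C .$$
Wherever $0\le d\le n$, equation (12) gives $\dot d\ge-2fU/W^2$. For $n>2C$ it follows that $d\ge n-2C>0$ on $[r_1,1]$. Thus $m_*<\infty$.

*Suppose $I=\infty$,* and fix $n$. On $[\frac12,1]$ we have $0<W\le\delta+C(1-r)$. So there is $r_0\in(\frac12,1)$ such that $U/W\ge2n$ on $[r_0,1]$ for all small $\delta$.

Assume that $d(1)\ge0$. On $[r_0,1]$, equation (12) gives $\dot d\le(2n-d-2f/W)\,d$, so a negative value of $d$ would persist up to $r=1$. Therefore $d\ge0$ on $[r_0,1]$, and
$$\frac{fU}{W^2}\le n^2-(d-n)^2-\dot d .$$
Multiply by $\chi^2$, where $\chi=\log(r/r_0)$, and integrate by parts:
$$\int_{r_0}^1\chi^2\frac{fU}{W^2}\frac{dr}r\le\int_{r_0}^1\big(n^2\chi^2-(d-n)^2\chi^2+2\chi d\big)\frac{dr}r\le\int_{r_0}^1(n\chi+1)^2\frac{dr}r .$$
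The right side does not depend on $\delta$, and the left side tends to infinity as $\delta\to0$. Hence
$$\mathcal D_n(\kappa-\delta)<0\qquad\text{for all small }\delta>0. \tag{13}$$
Since $\mathcal D_n(0)>0$, we get $n\le m_*$ for every $n$. ∎

## 5. Local bifurcation

At $v=0$ we have $a=W$. Under the hypothesis of Theorem 2(b), Lemmas 2.2, 3.2 and 3.3 show that $\mathcal F_v(\Omega_*,0)$ is invertible. The implicit function theorem, with parameters $(f,\Omega)$, proves **Theorem 2(b)**.

Now suppose $\mathcal D_m(\Omega_*)=0$. By Lemma 3.1, $\mathcal D_n(\Omega_*)>0$ for all $n>m$. So $\mathcal F_v(\Omega_*,0)$ has index zero and a one-dimensional kernel, spanned by
$$w_*=\frac{\zeta_m(s)}{s^2\zeta_m(1)}\cos m\theta .$$
This does not use the sign of $f$. Define
$$\ell(v)=\frac1\pi\int_0^{2\pi}v(1,\theta)\cos m\theta\,d\theta=-\frac2\pi\int_0^{\pi/m}v_\theta(1,\theta)\sin m\theta\,d\theta, \tag{14}$$
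so that $\ell(w_*)=1$.

**The local branch for $f\ge0$.** If $w_*$ were in the range, then $\zeta_m=(W-T_m)\zeta$ for some $\zeta\in\mathcal Z$. By (9) this gives $[\zeta_m,\zeta_m]=0$, contradicting (11). Since $\mathcal F_{\Omega v}=-\frac12\mathrm{Id}$, the transversality condition holds.

The analytic Crandall–Rabinowitz theorem [BT, Theorem 8.3.1] therefore applies. Near $(\Omega_m,0)$, the zeros of $\mathcal F$ consist of the line $v=0$ and one analytic curve, which can be parametrized by $\ell(v)$.

**Proof of Proposition 4.** Let $y_*=s^{m-2}\cos m\theta$. At $\Omega_*$ we have
$$[r^m,\zeta_m]=2m\,(T_m\zeta_m)(1)=2mW(1)\zeta_m(1)\ne0 .$$
By (9), $y_*$ is not in the range of $\mathcal F_v(\Omega_*,0)$. So the implicit function theorem solves
$$\mathcal F(\Omega,v)=c\,y_*,\qquad \ell(v)=\varepsilon$$
for $(v,c)$ as analytic functions of $(\Omega,\varepsilon)$ near $(\Omega_*,0)$.

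We have $c=\varepsilon\, g(\Omega,\varepsilon)$ with $g$ analytic, and (10) gives $g(\Omega,0)=W(1)\mathcal D_m(\Omega)/(4m)$. By the intermediate value theorem, $g(\cdot,\varepsilon)$ has zeros that tend to $\Omega_*$ as $\varepsilon\to0$. For $\varepsilon\ne0$ they give nonradial waves. ∎

**Example.** The profile $1-r^2$ satisfies the condition in Theorem 1(i). By (13), each $\mathcal D_m$ takes both signs on $(0,U_-)$, and this persists under small changes of the profile. So for every $M$ there is $\varepsilon>0$ with the following property. For $-1<B<-1+\varepsilon$, nonradial $m$-fold waves bifurcate from the sign-changing profile $r^2+B$ for all $2\le m\le M$.

## 6. Compactness

From now on $f\ge0$. For a wave, (5) shows that
$$aJ=\mu(s)\ \text{ is independent of }\theta,\qquad P'(s)=s\mu(s),\qquad ah_\theta=-2bh. \tag{15}$$
Integrate $\Delta\Psi=\omega-2\Omega$ over $X(\{|z|<s\})$. The result is $2\pi s^2W(s)$. It equals the outward flux $s^2\int(ah-\frac12bh_\theta)\,d\theta$. Therefore
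$$W=\langle aE\rangle,\qquad E:=h+\frac{h_\theta^2}{4h}=(\sqrt h)^2+(\partial_\theta\sqrt h)^2. \tag{16}$$

Define the open set
$$\mathcal O=\{(\Omega,v)\in\mathbb R\times\mathcal U:\ \Omega<U_-,\ \min a>0\}.$$

**Lemma 6.1.** *For $\varepsilon>0$, the set $\mathcal S_\varepsilon$ of $m$-fold waves with $a\ge\varepsilon$ and $\Omega\ge-1/\varepsilon$ is a compact subset of $\mathcal O$.*

*Proof.* Constants depend only on $f$ and $\varepsilon$. By (16), $W\ge\varepsilon\langle E\rangle\ge\varepsilon$. So $\Omega\le U_--\varepsilon$, and $\sqrt{h(s,\cdot)}$ is bounded in $H^1$. Thus $h\le C$, and $D$ lies in a fixed disc $B_0$ centred at $0$.

On $B_0$ we have $|\nabla\Psi|\le C$. Since $\mu=\langle aJ\rangle\ge\varepsilon$,
$$\tfrac12\varepsilon s^2\le P(s)\le C|X(se^{i\theta})| .$$
Hence $D$ contains a fixed disc about $0$, and $|\omega(x)-f(0)|\le C|x|^{\gamma/2}$ on $B_0$.

Subtract the constant patch $f(0)\mathbf 1_{B_0}$ in (3), and use the symmetry as in Lemma 2.1. This gives
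$$\mathcal K(x)=\frac1{2\pi}\int_{B_0}\frac{\omega(y)-f(0)}{y\,(x-y)}\,dy,\qquad x\in B_0 .$$
By (4) for the identity map, $\mathcal K$ is bounded in a Hölder norm on $B_0$. In particular $a$ and $b$ are bounded.

Now (15) and $\langle J\rangle=1$ give
$$J=\frac{1/a}{\langle1/a\rangle},\qquad h=2\int_0^1J(ts,\theta)\,t\,dt,\qquad \dot h=2(J-h),\qquad h_\theta=-\frac{2bh}a .$$
So $J$ and $h$ are bounded above and away from zero, and $X$ is uniformly Lipschitz. By (3), $a$ and $b$ are equicontinuous on $\Sigma$. The four formulas then show that $h,\dot h,h_\theta$ are equicontinuous. By the Arzelà–Ascoli theorem, every sequence in $\mathcal S_\varepsilon$ has a subsequence converging in $\mathbb R\times\mathcal U$. The limit lies in $\mathcal S_\varepsilon$ by continuity. ∎

## 7. A principal eigenvalue

We will obtain the sign of $h_\theta$ by showing that $\psi_\theta$ is a principal eigenfunction. This argument needs no derivative of $f$.

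Use coordinates $(\rho,\theta)$ with $r=e^\rho$. The sector $0<\theta<\pi/m$ becomes the strip $S=\mathbb R\times(0,\pi/m)$. Give $H=H_0^1(S)$ the inner product $\iint\nabla\phi\cdot\nabla\chi\,d\rho\,d\theta$.

For $(\Omega,v)\in\mathcal O$, let $\mathfrak a=\Psi_r/r=e^{-2\rho}\Psi_\rho$. On $D$, this function is bounded above and bounded away from zero. Define
$$\mathcal B(\phi,\chi)=\iint_{S\cap D}\omega\,\partial_\rho\Big(\frac{\phi\chi}{\mathfrak a}\Big)\,d\rho\,d\theta,\qquad \phi,\chi\in C_c^\infty(S).$$

**Lemma 7.1.** *The form $\mathcal B$ defines a compact self-adjoint operator on $H$, which is norm-continuous in $(\Omega,v)\in\mathcal O$. Let $\Lambda_1\ge\Lambda_2$ be its two largest min-max values. If $\Lambda_1>0$, then $\Lambda_1$ is a simple eigenvalue, with a continuous eigenfunction that is positive on $S$.*

*Proof.* Work near a given point of $\mathcal O$. Fix a smooth cutoff $\vartheta(\rho)$ that equals $1$ near $-\infty$ and is supported in a small disc inside all the domains $D$. Integration by parts gives
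$$\mathcal B(\phi,\chi)=\iint_S\big(c_1\,\partial_\rho(\phi\chi)+c_0\,\phi\chi\big),\qquad c_1=\frac{\omega-f(0)\vartheta}{\mathfrak a},\qquad c_0=-\frac{c_1\mathfrak a_\rho+f(0)\vartheta'}{\mathfrak a},$$
with $c_0=c_1=0$ outside $D$.

We have $|c_1|\le Ce^{\gamma\rho}$. For $\rho$ bounded above, we also have $|\Psi|+|\Delta_{\rho,\theta}\Psi|\le Ce^{2\rho}$. Interior $W^{2,4}$ estimates then bound $\mathfrak a_\rho$ in $L^4$, uniformly on such pieces of $S$ of unit length. Hence $c_0,c_1\in L^4(S)$, with uniformly small tails.

The map $v\mapsto\omega_v$ is continuous into $L^4(\mathbb R^2)$. This is clear for continuous $f$. It follows in general by approximation, since $f\mapsto\omega_v$ is a linear isometry from radial functions in $L^4(\mathbb D)$. By the Calderón–Zygmund estimate, $\mathfrak a$ varies continuously in $W^{1,4}_{\rm loc}$. So $c_0$ and $c_1$ vary continuously in $L^4(S)$.

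Since $H$ embeds in $L^2\cap L^4$,
$$|\mathcal B(\phi,\chi)|\le C(\|c_0\|_4+\|c_1\|_4)\,\|\phi\|_H\|\chi\|_H .$$
This gives boundedness and continuity. Compactness follows by approximating $c_0,c_1$ by test functions and applying Rellich's theorem.

Suppose $\Lambda_1>0$, and let $\phi$ be an eigenfunction for $\Lambda_1$. Then $|\phi|$ has the same Rayleigh quotient, so it is also an eigenfunction. It is thus a nonnegative weak solution of
$$-\Lambda_1\Delta u=-\partial_\rho(c_1u)+c_1u_\rho+c_0u .$$
In the plane, with lower-order coefficients in $L^4$, weak solutions are continuous and nonnegative ones satisfy Harnack's inequality [S]. So $\phi$ has no zero in $S$. Since this holds for every eigenfunction for $\Lambda_1$, the eigenvalue is simple. ∎

**Lemma 7.2.** *The following are eigenfunctions of $\mathcal B$ with eigenvalue $1$:*

*(i) $\psi_\theta$, at any wave in $\mathcal O$ with $v\ne0$;*

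*(ii) $(T_n\zeta_n)(r)\sin n\theta$, at $(\Omega_n,0)$ with $m\mid n$. Here $T_n\zeta_n>0$ on $(0,\infty)$.*

*Proof.* (i) The function $\psi_\theta$ vanishes on $\partial S$ by symmetry. It lies in $H^1_{\rm loc}(\mathbb R^2)$, it is $O(r^2)$ at $0$, and it is harmonic and $O(r^{-m})$ near infinity. So $\psi_\theta\in H$. It is nonzero by (15).

Let $\chi\in C_c^\infty(S)$. Choose a compactly supported $g\in W^{1,4}(S)$ that equals $\chi/\mathfrak a$ on $S\cap D$. By (1) and density, $\iint\omega\,(\Psi_\rho g_\theta-\Psi_\theta g_\rho)=0$. Therefore
$$\iint\nabla\psi_\theta\cdot\nabla\chi=\iint\omega e^{2\rho}\chi_\theta=\iint\omega\,(\Psi_\rho g)_\theta=\iint\omega\,(\Psi_\theta g)_\rho=\mathcal B(\psi_\theta,\chi).$$

(ii) Here $\mathfrak a=W$ on $\mathbb D$. The function $\phi=T_n\zeta_n$ equals $W\zeta_n$ for $r\le1$, and $\phi(1)r^{-n}$ for $r\ge1$. By (8),
$$\iint(\dot\phi\,\chi_\rho+n^2\phi\chi)\sin n\theta=\iint f\,(\zeta_n\chi)_\rho\sin n\theta .$$
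This is the eigenvalue equation. ∎

## 8. Proof of Theorem 2(a)

We use the analytic global bifurcation theorem of Dancer and Buffoni–Toland [BT, Theorem 9.1.1]. The compactness hypothesis and the final alternative are in the form of [CSV, Theorem 6].

> Let $G(\lambda,v)$ be real-analytic on an open set containing $\mathbb R\times\{0\}$, with $G(\lambda,0)=0$. Suppose $G_v$ is Fredholm of index zero at each zero of $G$. Suppose the Crandall–Rabinowitz conditions hold at $(\lambda_0,0)$, and $\lambda$ is not constant on the local branch. Suppose the open set is a union of closed bounded sets $Q_j$ with each $Q_j\cap G^{-1}(0)$ compact.
>
> Then a half of the local branch extends to a continuous curve of zeros, parametrized by $\tau\ge0$ and starting at $(\lambda_0,0)$, such that:
>
> 1. The parameters at which $\ker G_v\ne\{0\}$ have no accumulation point.
> 2. If two parameters $\tau\ne\tau'$ give the same point and $\ker G_v=\{0\}$ there, then the curve is periodic, with least period $T$, and $\tau-\tau'\in T\mathbb Z$.
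> 3. Either the curve is periodic, or for each $j$ it lies outside $Q_j$ for all large $\tau$.

**Step 1: the curve.** On $\mathcal O$, replace $\Omega$ by the parameter
$$\lambda=-\log(U_--\Omega)+c\,\ell(v).$$
Choose $c\in\{0,1\}$ so that $\lambda$ is not constant on the local branch. Let $G$ be $\mathcal F$ in these coordinates. By (6), $G_v-\mathcal F_v$ has rank at most one and vanishes at $v=0$. So the Fredholm and Crandall–Rabinowitz conditions hold, by Lemma 2.2 and Section 5. Take
$$Q_j=\{\|v\|\le j,\ \ J\ge1/j,\ \ a\ge1/j,\ \ -j\le\Omega\le U_--1/j\}.$$
Lemma 6.1 gives the compactness hypothesis. We obtain a curve of waves in $\mathcal O$ that extends the half $\ell(v)>0$ of the local branch.

Let $\tau_1\in(0,\infty]$ be the first positive parameter at which $v=0$, with $\tau_1=\infty$ if there is none.

**Step 2: monotonicity for $0<\tau<\tau_1$.** By Lemma 7.2, $1$ is an eigenvalue of $\mathcal B$ for every $\tau\in[0,\tau_1)$. At $\tau=0$ its eigenfunction is $\phi_0=(T_m\zeta_m)\sin m\theta$. We claim that $\Lambda_1=1$ there.

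At $\tau=0$ the form $\mathcal B$ is diagonal in the modes $\sin n\theta$, $m\mid n$. Extend $U$ by $\kappa/r^2$ for $r>1$. For a compactly supported Lipschitz function $\phi(r)$ on $(0,\infty)$, write $\phi=rW\xi$ on $(0,1]$. Using $f=\dot W+2U$, we have on $(0,1)$
$$\dot\phi^2+n^2\phi^2-f\,\partial_\rho\frac{\phi^2}{W}=r^2W^2\big(\dot\xi^2+(n^2-1)\xi^2\big)+\partial_\rho\big(r^2W(W-2U)\xi^2\big).$$
On $r>1$ we have $\int(\dot\phi^2+n^2\phi^2)\,d\rho\ge n\phi(1)^2$. For $n\ge m$, equation (7) gives
$$r^2W^2\big(\dot\xi^2+(n^2-1)\xi^2\big)\ge r^2W^2(\dot\xi-p_m\xi)^2+\partial_\rho\big(r^2W^2p_m\xi^2\big).$$
Integrating, we find
$$\int(\dot\phi^2+n^2\phi^2)\,d\rho-\int_{r<1}f\,\partial_\rho\frac{\phi^2}{W}\,d\rho\ \ge\ \mathcal D_m(\Omega_m)\,\phi(1)^2=0 .$$
By density, $\Lambda_1\le1$ at $\tau=0$. This proves the claim.

The set of $\tau\in[0,\tau_1)$ with $\Lambda_1=1$ is therefore nonempty, and it is closed. It is also open. Indeed, near such a point $\Lambda_2<1$ by Lemma 7.1, so the eigenvalue $1$ must be $\Lambda_1$. Hence $\Lambda_1=1$ on all of $[0,\tau_1)$.

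By Lemmas 7.1 and 7.2, $\psi_\theta$ has no zero in $S$ for $0<\tau<\tau_1$. By (15), $h_\theta$ does not vanish for $(\tau,s,\theta)\in(0,\tau_1)\times(0,1]\times(0,\pi/m)$, so it has one sign there. Since $\ell(v)>0$ for small $\tau$, formula (14) shows that $h_\theta<0$ and $\ell(v)>0$ for all $0<\tau<\tau_1$.

**Step 3: $\tau_1=\infty$.** Suppose $\tau_1<\infty$. By Theorem 2(b), $\Omega(\tau_1)=\Omega_n$ for some multiple $n$ of $m$. By continuity, $\Lambda_1=1$ at $\tau_1$. So the eigenfunction in Lemma 7.2(ii) has no zero in $S$, which forces $n=m$.

For $\tau$ slightly less than $\tau_1$, the curve is therefore close to $(\Omega_m,0)$ and has $\ell(v)>0$. By local uniqueness, it passes through the same point at a parameter $\tau'>0$, where $\tau'\to0$ as $\tau\uparrow\tau_1$. Properties 1 and 2 give $\tau-\tau'\in T\mathbb Z$ for $\tau$ close to $\tau_1$. But $\tau-\tau'$ tends to $\tau_1$ and is strictly less than $\tau_1$. This is impossible.

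So $\tau_1=\infty$. In particular, the curve is not periodic.

**Step 4: $\Omega(\tau)>0$.** Suppose $\Omega(\tau)=0$ for some $\tau>0$. Symmetrizing the Biot–Savart kernel gives
$$\int\omega\,x\cdot\nabla\psi\,dx=\frac1{4\pi}\Big(\int\omega\Big)^2 .$$
The right side is the same for $\omega_v$ and $\omega_0$. Computing the left side with (15) and $\langle h\rangle=1$, we find
$$\int_0^1f\,\mu\,s^3\,ds=\int_0^1f\,U\,s^3\,ds. \tag{17}$$

The streamline with label $s>0$ encloses area $\pi s^2$ and has length $2\pi s\langle\sqrt E\rangle$. It is not a circle, by Step 2 and the symmetry. The isoperimetric inequality gives $\langle\sqrt E\rangle>1$. By (16), the Cauchy–Schwarz inequality and $\langle J\rangle=1$,
$$U=\mu\,\langle E/J\rangle\ge\mu\,\langle\sqrt E\rangle^2>\mu .$$
This contradicts (17). Since $\Omega(0)=\Omega_m>0$, we have $\Omega>0$ along the whole curve.

**Step 5: the limit.** Each compact set $\mathcal S_\varepsilon$ lies in some $Q_j$. By property 3, the curve is outside $\mathcal S_\varepsilon$ for large $\tau$. Since $\Omega>0$, this means $\min a<\varepsilon$. Hence $\min a\to0$ as $\tau\to\infty$. ∎

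## 9. Regularity and proof of Corollary 3

**Proof of Theorem 2(c).** Let $\tilde f\in C^2$ and $0<\alpha<1$. The function $\sigma=|X^{-1}|$ is Lipschitz on $\overline D$, and hence so is $\omega=\tilde f(\sigma^2)$. The boundary $\partial D$ is a regular level curve of $\Psi\in C^{1,\alpha}_{\rm loc}$, so it is of class $C^{1,\alpha}$.

The Newtonian potential of a $C^\alpha$ density on a bounded $C^{1,\alpha}$ domain is $C^{2,\alpha}$ up to the boundary [MOV, Main Lemma]. Thus $\Psi\in C^{2,\alpha}(\overline D)$, and $\partial D\in C^{2,\alpha}$.

Since $\nabla\Psi(0)=0$, we have $\Psi_r/r=\int_0^1\Psi_{rr}(tr,\theta)\,dt$. So $a$ and $\mu=\langle1/a\rangle^{-1}$ are of class $C^\alpha$. By (15),
$$\nabla(\sigma^2)=\frac{2\nabla\Psi}{\mu(\sigma)}\in C^\alpha(\overline D).$$
Hence $\omega\in C^{1,\alpha}(\overline D)$. All these bounds are locally uniform in $\tau$.

In the smooth case we argue by induction. Suppose $\omega\in C^{k,\alpha}(\mathbb R^2)$, which holds for $k=0$. Then $\Psi\in C^{k+2,\alpha}_{\rm loc}$. Use polar coordinates with $r$ of either sign, and write $\Psi=r^2q$ near $\overline D$, with $q>0$. Taylor's formula gives $q\in C^{k,\alpha}$ and $rq\in C^{k+1,\alpha}$, so $r\nabla q\in C^{k,\alpha}$.

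It follows that $t=r\sqrt q$ is of class $C^{k+1,\alpha}$, with $\partial_rt>0$. Let $r=R(t,\theta)$ be its inverse. Then $N(t)=\langle R^2\rangle$ is even and of class $C^{k+1,\alpha}$, and $\sigma^2=N(\sqrt\Psi)$. This function is $C^{k+1,\alpha}$ near $\overline D$, away from the origin.

At the origin, the Taylor polynomial of $N$ of degree $k+1$ is even, so it contributes a polynomial in $\Psi$. Let $N_1$ be the remainder. On the annulus $1\le|x|\le4$, the functions $\delta^{-1}\sqrt{\Psi(\delta x)}$ are bounded in $C^{k+2}$ as $\delta\to0$. Hence $N_1(\sqrt{\Psi(\delta x)})=O(\delta^{k+1+\alpha})$ in $C^{k+1,\alpha}$ of that annulus. Therefore $N_1(\sqrt\Psi)$ is $C^{k+1,\alpha}$ across the origin. Thus $\omega\in C^{k+1,\alpha}(\mathbb R^2)$, which closes the induction. ∎

**Proof of Corollary 3.** If $f<0$, then $-f$ is decreasing and bounded below by a positive constant. Theorem 1(i), applied to $-f$, gives $m_*=\infty$.

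If $f>0$, then $U_-=f(0)/2<\kappa<f(1)/2$. Hence
$$\frac\kappa{\kappa-U_-}>\frac A{A-1}=1+\frac1{A-1},$$
and Theorem 1(ii) gives $m\le m_*$. In both cases Theorem 2 applies.

It remains to write the solutions in the form used in [GHM]. Let $\Phi:\mathbb D\to D$ be the conformal map with $\Phi(0)=0$ and $\Phi'(0)>0$. It inherits the symmetries of $D$, and it depends continuously on $\tau$ by Carathéodory's convergence theorem. The Kellogg–Warschawski theorem [W] bounds $\Phi$ in $C^{2,\alpha}(\overline{\mathbb D})$ in terms of the $C^{2,\alpha}$ geometry of $\partial D$.

So $(\omega\circ\Phi,\Phi)$ is locally bounded in $C^{1,\alpha}\times C^{2,\alpha}$ for every $\alpha<1$. By compact embedding, it is continuous in $\tau$ in these spaces. A dilation of space, which preserves (1) and $\Omega$, normalizes $\Phi'(0)=1$. Rotation by $\pi/m$ gives the other half of the curve.

For optimality, take a smooth $\tilde f$ with $\tilde f'>0$, $\tilde f(0)=1$ and $\tilde f(1)=A$, such that $2\kappa=\int_0^1\tilde f$ is close to $A$. The upper bound $A/(2\kappa-1)$ in Theorem 1(ii) is then close to $A/(A-1)$, and so it is less than $m$. Hence $m_*<m$. ∎
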